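\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Nt}{\mathit{Nt}}
\newcommand{\pichi}{\pi\chi}
\newcommand{\om}{\omega}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{The Noetherian spectrum of the dyadic compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Noetherian type of an arbitrary dyadic compactum from the characters and $\pi$-characters of its points. It follows that an infinite cardinal is the Noetherian type of a dyadic compactum if and only if it is neither weakly inaccessible nor the successor of a cardinal of countable cofinality. This answers two questions of Milovich. It also follows that a dyadic compactum has an open-in-finite base if and only if character and $\pi$-character agree at each of its points. These results extend to all continuous images of zero-dimensional openly generated compacta. Finally, a product of two dyadic compacta never has smaller Noetherian type than both factors, whereas for every infinite $\tau$ there are two compacta of Noetherian type $\tau^+$ whose product has Noetherian type $\om$. This answers a question of Kojman, Milovich, and Spadaro. All results are theorems of ZFC.
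\end{abstract}

\maketitle

\section{Introduction}

The weight of a space says how many open sets a base needs. The Noetherian type says how many of those sets must have a common open subset.

\begin{definition}
Let $X$ be a space and $\kappa$ an infinite cardinal.
\begin{itemize}
\item A family of open subsets of $X$ is \emph{$\kappa$-thin} if every nonempty open subset of $X$ has fewer than $\kappa$ supersets in the family.
\item The \emph{Noetherian type} $\Nt(X)$ is the least infinite $\kappa$ for which $X$ has a $\kappa$-thin base.
\item The \emph{Noetherian spectrum} of a class of spaces is the class of Noetherian types of its members.
\end{itemize}
\end{definition}

For a base consisting of nonempty sets, $\kappa$-thin means the same as $\kappa^{\mathrm{op}}$-like in \cite{mdyad,mgo}. The $\om$-thin bases are the open-in-finite bases of \cite{oif}. The invariant $\Nt$ is due to Peregudov~\cite{peregudov}. Our references for general topology and cardinal functions are \cite{engelking} and \cite{juhasz}.

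A \emph{compactum} is a nonempty compact Hausdorff space, and it is \emph{dyadic} if it is a continuous image of a Cantor cube $2^I$. Milovich~\cite{mdyad} showed that the Noetherian spectrum of the compacta contains every infinite cardinal, but that the spectrum of the dyadic compacta omits $\om_1$. He also showed that the dyadic spectrum contains $\om$, the singular cardinals, and the successors of cardinals of uncountable cofinality. Two kinds of cardinals were left undecided.

\begin{question}[\cite{mdyad}; {\cite[Question 1.3]{mgo}}]\label{Qspectrum}
Can the Noetherian type of a dyadic compactum be the successor of a singular cardinal of countable cofinality? Can it be weakly inaccessible?
\end{question}

In \cite{mgo}, Milovich solved the analogous problem for linearly ordered compacta, whose spectrum omits exactly $\om_1$ and the weakly inaccessible cardinals. We solve the original problem: both parts of Question~\ref{Qspectrum} have negative answers (Theorem~\ref{THMspectrum}). Thus $\om_1$ is only the first in a proper class of omitted successor cardinals. The answers come from an exact formula for the Noetherian type.

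\begin{definition}
Let $X$ be a space and $p\in X$.
\begin{itemize}
\item A \emph{local $\pi$-base} at $p$ is a family of nonempty open sets such that every neighborhood of $p$ includes one of them.
\item The \emph{character} $\chi(p,X)$ is the least infinite $\lambda$ such that $p$ has a local base of size at most $\lambda$. The \emph{$\pi$-character} $\pichi(p,X)$ is defined in the same way from local $\pi$-bases.
\item $D(X)=\{p\in X:\pichi(p,X)<\chi(p,X)\}$.
\end{itemize}
\end{definition}

Let $X$ be a dyadic compactum. We prove in Theorem~\ref{THMformula} that $\Nt(X)=\om$ if $D(X)$ is empty. Otherwise, let $\mu$ be the supremum of the characters of the points of $D(X)$. If the points of $D(X)$ with $\pi$-character less than $\cf\mu$ already have characters with supremum $\mu$, then $\Nt(X)=\mu^+$. If they do not, then $\Nt(X)=\mu$. The proof uses only the Freese--Nation property of free Boolean algebras, so the formula holds in a strictly larger class of compacta.

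The closest earlier result is the theorem of \cite{mdyad} that a dyadic compactum has Noetherian type $\om$ if all of its points have $\pi$-character equal to its weight. This covers the homogeneous dyadic compacta. Connections between the Freese--Nation property and such bases are developed in \cite{mfn}. Like Malykhin~\cite{malykhin} and Milovich, we make a base thin by cutting each of its members with a different finite cover. The new difficulty is that the number of covers available at a point depends on its $\pi$-character, which varies from point to point. We deal with this by scheduling the construction so that every point is finished before its supply of covers runs out.

The formula implies that $\Nt(X_0\times X_1)\geq\min\{\Nt(X_0),\Nt(X_1)\}$ for dyadic compacta. Kojman, Milovich, and Spadaro~\cite[Section~2]{kms} found Tychonoff spaces for which this inequality fails, and asked whether it can fail for compacta. In Section~\ref{SECproducts} we show that it can, by an arbitrarily large margin.

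\section{Small characters and small outer bases}\label{SECsmall}

\begin{definition}[\cite{fn,hs}]
A Boolean algebra $B$ has the \emph{Freese--Nation property} if there is a map $\varphi\colon B\to[B]^{<\om}$ such that, whenever $a\leq b$ in $B$, some $c\in\varphi(a)\cap\varphi(b)$ satisfies $a\leq c\leq b$. We call a compactum an \emph{FN image} if it is a continuous image of the Stone space of such an algebra.
\end{definition}

The following fact is well known.

\begin{proposition}
Every dyadic compactum is an FN image.
\end{proposition}
\begin{proof}
For each clopen $a\subseteq 2^I$, fix a finite set $s(a)$ of coordinates on which $a$ depends. Let $\varphi(a)$ consist of the clopen sets that depend only on $s(a)$. Given $a\subseteq b$, let $c$ be the set of points that agree on $s(a)\cap s(b)$ with some point of $a$. Then $a\subseteq c\in\varphi(a)\cap\varphi(b)$. If $y$ agrees with $z\in a$ on $s(a)\cap s(b)$, then the point equal to $z$ on $s(a)$ and to $y$ elsewhere lies in $a$, hence in $b$, and it agrees with $y$ on $s(b)$. So $c\subseteq b$.
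\end{proof}

The Stone spaces of the algebras with the Freese--Nation property are exactly the zero-dimensional openly generated compacta~\cite{hs}. One of them is the hyperspace of $2^{\om_2}$, which is not dyadic~\cite{shapiro}.

Throughout Sections~\ref{SECsmall} and~\ref{SECthin}, $X$ is an FN image. We fix a continuous surjection $f\colon Y\to X$, where $Y$ is a zero-dimensional compactum, and a map $\varphi$ witnessing the Freese--Nation property for the algebra $B$ of clopen subsets of $Y$. We write $\chi(p)$ and $\pichi(p)$ for $\chi(p,X)$ and $\pichi(p,X)$. As usual, $H_\Theta$ is the set of sets of hereditary size less than a sufficiently large regular cardinal $\Theta$.

For $c\in B$, set
\[
c^\#=\{p\in X:f^{-1}\{p\}\subseteq c\}=X\setminus f[Y\setminus c].
\]
This set is open, it increases with $c$, and $f^{-1}[c^\#]\subseteq c$. If $U$ is an open neighborhood of $p$, then compactness gives $c\in B$ with $f^{-1}\{p\}\subseteq c\subseteq f^{-1}[U]$, and then $p\in c^\#\subseteq U$.

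Call a subalgebra $S$ of $B$ \emph{closed} if $\varphi(a)\subseteq S$ for all $a\in S$. Every $A\subseteq B$ is included in a closed subalgebra of size at most $\card{A}+\om$. If $S$ is closed and $a\in B$, then
\[
a^S=Y\cap\bigcap\{c\in\varphi(a)\cap S:a\subseteq c\}
\]
is the least member of $S$ that includes $a$. Indeed, if $a\subseteq b\in S$, then some member of $\varphi(a)\cap\varphi(b)\subseteq\varphi(a)\cap S$ lies between $a$ and $b$.

For $y\in Y$, set $[y]_S=\bigcap\{c\in S:y\in c\}$. By compactness, $[y]_S$ misses $a\in B$ exactly when some member of $S$ includes $a$ and omits $y$. Therefore,
\begin{equation}\label{EQfiber}
[y]_S\cap a\neq\varnothing\iff y\in a^S.
\end{equation}
Let $Z_S$ be the set of $y\in Y$ such that $f$ is constant on $[y]_S$.

\begin{lemma}\label{LEMstable}
For every regular uncountable $\theta$, there is a closed subalgebra $S$ of size less than $\theta$ such that $Z_T\subseteq Z_S$ for all closed subalgebras $T$ of size less than $\theta$.
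\end{lemma}
\begin{proof}
Choose $M\prec H_\Theta$ such that $f,B,\varphi,\theta\in M$, $\card{M}<\theta$, and $M\cap\theta\in\theta$. Then $S=B\cap M$ is a closed subalgebra. Suppose $y\notin Z_S$. There are $a,b\in B$ that both meet $[y]_S$ and have disjoint $f$-images. Set $c=a^S\cap b^S$. Then $c\in M$, and $y\in c$ by \eqref{EQfiber}. For a closed subalgebra $T$, consider the statement
\[
\Psi(T):\quad\text{there are $a',b'\in B$ with $f[a']\cap f[b']=\varnothing$ and $c\subseteq(a')^T\cap(b')^T$.}
\]
If $T\in M$ and $\card{T}<\theta$, then $T\subseteq S$, so $a^S\subseteq a^T$ and $b^S\subseteq b^T$, and $\Psi(T)$ holds. By elementarity, $\Psi(T)$ holds for every closed subalgebra $T$ of size less than $\theta$. For each such $T$, \eqref{EQfiber} shows that $[y]_T$ meets both of the witnesses $a'$ and $b'$. Hence $y\notin Z_T$.
\end{proof}

\begin{definition}
An \emph{outer base} of $A\subseteq X$ is a family of open subsets of $X$ that includes a local base at every point of $A$. For a cardinal $\theta$, set
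\[
C_\theta=\{p\in X:\chi(p)<\theta\}\quad\text{and}\quad P_\theta=\{p\in X:\pichi(p)<\theta\}.
\]
\end{definition}

For dyadic compacta, the next lemma is close to classical results of Efimov~\cite{efimov} and Gerlits~\cite{gerlits} on characters, $\pi$-characters, and weight.

\begin{lemma}\label{LEMsmall}
Let $\theta$ be regular and uncountable.
\begin{enumerate}
\item\label{Iouter} $C_\theta$ has an outer base of size less than $\theta$.
\item\label{Inetwork} $P_\theta$ has a network of size less than $\theta$.
\item\label{Iclosed} $P_\theta$ is closed, and a single family of size less than $\theta$ is a local $\pi$-base at all of its points.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be given by Lemma~\ref{LEMstable}.

(\ref{Iouter}) Let $p\in C_\theta$. The fiber $f^{-1}\{p\}$ is an intersection of fewer than $\theta$ clopen sets. Put these into a closed subalgebra $T$ of size less than $\theta$. Every $y\in f^{-1}\{p\}$ then lies in $Z_T$, hence in $Z_S$, so $[y]_S\subseteq f^{-1}\{p\}$. Given an open $U\ni p$, each such $y$ therefore lies in a member of $S$ included in $f^{-1}[U]$. Finitely many of these members cover $f^{-1}\{p\}$, and their union $c\in S$ satisfies $p\in c^\#\subseteq U$. Thus $\{c^\#:c\in S\}$ is an outer base of $C_\theta$.

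(\ref{Inetwork}) Let $p\in P_\theta$, and let $\mc V$ be a local $\pi$-base at $p$ of size less than $\theta$. Choose a closed subalgebra $T$ of size less than $\theta$ that contains a nonempty subset of $f^{-1}[V]$ for each $V\in\mc V$. For each closed neighborhood $F$ of $p$, set
\[
L_F=\{y\in Y:[y]_T\subseteq f^{-1}[F]\}.
\]
This set is nonempty by the choice of $T$. It is closed because, by \eqref{EQfiber}, its complement is the union of the sets $a^T$ with $a\in B$ and $f[a]\cap F=\varnothing$. Also $L_F\cap L_{F'}=L_{F\cap F'}$. So some $y$ lies in every $L_F$, and $f$ has constant value $p$ on $[y]_T$. Hence $y\in Z_T\subseteq Z_S$, and $f$ has constant value $p$ on $[y]_S$. By compactness, every neighborhood of $p$ includes $f[c]$ for some $c\in S$ with $y\in c$. Thus $\{f[c]\cap P_\theta:c\in S\}$ is a network of $P_\theta$.

(\ref{Iclosed}) By (\ref{Inetwork}), $P_\theta$ has a dense subset of size less than $\theta$. Choose a local $\pi$-base of size less than $\theta$ at each point of this subset. Their union has size less than $\theta$, and it is a local $\pi$-base at every point of $\overline{P_\theta}$. In particular, $\overline{P_\theta}=P_\theta$.
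\end{proof}

\section{Thin families}\label{SECthin}

Our first lemma produces the finite covers. In it, the compact sets must retreat from the points of small $\pi$-character as their indices grow.

\begin{lemma}\label{LEMsplit}
Let $\la K_\xi:\xi<\delta\ra$ be a sequence of compact subsets of $X$. Suppose that, for each $\xi<\delta$, every $p\in K_\xi$ is nonisolated in $X$ and satisfies $\pichi(p)>\card{\xi}$. Then there are finite families $\mc F_\xi$ of open subsets of $X$ such that $\mc F_\xi$ covers $K_\xi$, and such that each nonempty open set is included in a member of $\mc F_\xi$ for only finitely many $\xi$.
\end{lemma}
\begin{proof}
We choose finite sets $A_\xi\subseteq B$ by recursion. Given $A_\eta$ for all $\eta<\xi$, set
\[
S_\xi=\bigcup\{\varphi(c):c\in A_\eta\text{ for some }\eta<\xi\}.
\]
This set is finite if $\xi$ is finite, and has size at most $\card\xi$ otherwise. In either case, the nonempty sets of the form $d^\#$ with $d\in S_\xi$ are not a local $\pi$-base at any point of $K_\xi$. So each $p\in K_\xi$ has a neighborhood $c^\#$, with $c\in B$, that includes none of them. Let $A_\xi$ consist of finitely many such $c$, chosen so that $\mc F_\xi=\{c^\#:c\in A_\xi\}$ covers $K_\xi$.

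Let $V$ be a nonempty open set. Choose $b\in B$ such that $b^\#\neq\varnothing$ and $b\subseteq f^{-1}[V]$. Suppose that $V\subseteq c^\#$ for some $c\in A_\xi$. Then $b\subseteq c$, so there is $d_\xi\in\varphi(b)\cap\varphi(c)$ with $b\subseteq d_\xi\subseteq c$. Since $\varnothing\neq b^\#\subseteq d_\xi^\#\subseteq c^\#$, we have $d_\xi\notin S_\xi$. On the other hand, $d_\xi\in S_{\xi+1}$. Therefore, different indices $\xi$ yield different elements $d_\xi$ of the finite set $\varphi(b)$.
\end{proof}

The second lemma provides the schedule. It is purely combinatorial.

\begin{lemma}\label{LEMschedule}
Let $\delta$ be an infinite cardinal. For each regular uncountable $\theta\leq\delta^+$, let $T_\theta$ be a set of size less than $\theta$, and suppose that $T=\bigcup_\theta T_\theta$ is nonempty. Then there is a sequence $\la t_\xi:\xi<\delta\ra$ in $T$ such that, for every infinite cardinal $\lambda\leq\delta$, there is a regular $\theta$ with $\lambda<\theta\leq\delta^+$ and $T_\theta\subseteq\{t_\xi:\xi<\lambda\}$.
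\end{lemma}
\begin{proof}
Fix Skolem functions for $H_\Theta$. For each infinite cardinal $\lambda\leq\delta$, let $M_\lambda$ be the Skolem hull of $\lambda\cup\{\delta,\la T_\theta\ra_\theta\}$. These models increase with $\lambda$, they satisfy $\card{M_\lambda}=\lambda$, and $M_\lambda=\bigcup_{\om\leq\nu<\lambda}M_\nu$ whenever $\lambda$ is an uncountable limit cardinal. Allowing repetitions, we can therefore choose the $t_\xi$ so that $\{t_\xi:\xi<\lambda\}=T\cap M_\lambda$ for every infinite cardinal $\lambda\leq\delta$.

Fix such a $\lambda$. If $\lambda\in M_\lambda$, set $\theta=\lambda^+$. Then $T_\theta$ belongs to $M_\lambda$ and has size at most $\lambda$, so $T_\theta\subseteq M_\lambda$.

If $\lambda\notin M_\lambda$, let $\theta$ be the least ordinal of $M_\lambda$ above $\lambda$. Then $\theta\leq\delta$ and $M_\lambda\cap\theta=\lambda$. If $\cf\theta<\theta$, then $\cf\theta\in M_\lambda\cap\theta=\lambda$, so $M_\lambda$ includes a cofinal subset of $\theta$, which is impossible. Thus $\theta$ is a regular cardinal. Now $T_\theta\in M_\lambda$ and $\card{T_\theta}\in M_\lambda\cap\theta=\lambda$, so again $T_\theta\subseteq M_\lambda$.
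\end{proof}

We can now show that $D(X)$ is the only obstruction to an $\om$-thin base.

\begin{theorem}\label{THMrelative}
If $\mc B$ is an outer base of $D(X)$, then there is an $\om$-thin family $\mc G$ such that $\mc B\cup\mc G$ is a base of $X$.
\end{theorem}
\begin{proof}
Let $\mc I$ be the family of open singletons of $X$, and let $\delta$ be the weight of $X$, taken to be at least $\om$. For each regular uncountable $\theta\leq\delta^+$, use Lemma~\ref{LEMsmall}(\ref{Iouter}) to fix an outer base of $C_\theta$ of size less than $\theta$. Let $T_\theta$ be the set of pairs $\la V,U\ra$ of members of this outer base such that $\overline V\subseteq U$. Let $\la\la V_\xi,U_\xi\ra:\xi<\delta\ra$ be given by Lemma~\ref{LEMschedule}. Since $X$ is regular, we have the following.
\begin{itemize}
\item[($*$)] If $\lambda\leq\delta$ is a cardinal, $\chi(p)\leq\lambda$, and $O$ is a neighborhood of $p$, then there is $\eta<\lambda$ such that $p\in V_\eta$ and $U_\eta\subseteq O$.
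\end{itemize}
For each $\xi<\delta$, define an open set $R_\xi$ and a compact set $K_\xi$ by
\begin{align*}
R_\xi&=\bigcup\{W\in\mc B\cup\mc I:W\subseteq U_\xi\}\cup\bigcup\{V_\eta:\eta<\xi\text{ and }U_\eta\subseteq U_\xi\},\\
K_\xi&=\overline{V_\xi}\setminus R_\xi.
\end{align*}
Let $p\in K_\xi$. Since $p\in U_\xi\setminus R_\xi$, the point $p$ is not isolated and is not in $D(X)$. If $\pichi(p)\leq\card\xi$, then also $\chi(p)\leq\card\xi$, and ($*$) with $\lambda=\card\xi$ and $O=U_\xi$ puts $p$ in $R_\xi$. Hence $\pichi(p)>\card\xi$.

Lemma~\ref{LEMsplit} thus applies to the sets $K_\xi$ and yields finite covers $\mc F_\xi$. The family
\[
\mc G=\mc I\cup\{U_\xi\cap W:\xi<\delta\text{ and }W\in\mc F_\xi\}
\]
is $\om$-thin. To see that $\mc B\cup\mc G$ is a base, let $O$ be a neighborhood of a point $p$. By ($*$) with $\lambda=\delta$, there is a least $\xi$ such that $p\in V_\xi$ and $U_\xi\subseteq O$. If $p\in R_\xi$, then the minimality of $\xi$ shows that $p\in W\subseteq U_\xi$ for some $W\in\mc B\cup\mc I$. Otherwise $p\in K_\xi$, so $p\in U_\xi\cap W\subseteq O$ for some $W\in\mc F_\xi$.
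\end{proof}

For singular Noetherian types we need a second application of the same two lemmas.

\begin{lemma}\label{LEMcovers}
Let $\theta$ be an infinite regular cardinal. Let $N$ be the set of isolated points of $X$ if $\theta=\om$, and let $N=P_\theta$ otherwise. Then there are families $\mc W_i$ of open sets, for $i<\theta$, such that each $\mc W_i$ covers $X\setminus N$, and such that for each nonempty open $V$ only finitely many pairs $\la i,W\ra$ satisfy $V\subseteq W\in\mc W_i$.
\end{lemma}
\begin{proof}
If $\theta=\om$, apply Lemma~\ref{LEMsplit} with $K_n=X\setminus N$ for all $n<\om$. Suppose that $\theta>\om$ and, to avoid a triviality, that $N\neq X$. Let $\delta$ be the larger of $\theta$ and the weight of $X$, so that $P_{\delta^+}=X$.

Let $\sigma$ be regular with $\theta<\sigma\leq\delta^+$. By Lemma~\ref{LEMsmall}, $N$ is closed and $P_\sigma\setminus N$ has a network of size less than $\sigma$. So $P_\sigma\setminus N$ is covered by a family $\mc O_\sigma$ of fewer than $\sigma$ open sets whose closures miss $N$. Set $T_\sigma=\mc O_\sigma\times\theta$. For regular uncountable $\sigma\leq\theta$, set $T_\sigma=\varnothing$. Let $\la\la V_\xi,i_\xi\ra:\xi<\delta\ra$ be given by Lemma~\ref{LEMschedule}, and set
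\[
K_\xi=\overline{V_\xi}\setminus\bigcup\{V_\eta:\eta<\xi\text{ and }i_\eta=i_\xi\}.
\]
Let $p\in K_\xi$. Then $p\notin N$, so $p$ is not isolated and $\pichi(p)\geq\theta$. Suppose that $\pichi(p)\leq\card\xi$. There is a regular $\sigma>\card\xi\geq\theta$ such that all of $T_\sigma$ is listed before stage $\card\xi$. Since $p\in P_\sigma\setminus N$, there is then $\eta<\xi$ with $p\in V_\eta$ and $i_\eta=i_\xi$, contrary to $p\in K_\xi$. Hence $\pichi(p)>\card\xi$.

Let $\mc F_\xi$ be given by Lemma~\ref{LEMsplit}, and set $\mc W_i=\bigcup\{\mc F_\xi:i_\xi=i\}$. The finiteness requirement is immediate. Let $p\notin N$ and $i<\theta$. All of $T_{\delta^+}$ is listed, so there is a least $\xi$ with $p\in V_\xi$ and $i_\xi=i$. Then $p\in K_\xi\subseteq\bigcup\mc W_i$.
\end{proof}

\section{The Noetherian spectrum}

The lower bounds come from the following local form of a counting argument of Peregudov~\cite{peregudov}.

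\begin{lemma}\label{LEMlower}
Let $X$ be any space, $A\subseteq X$, and $\kappa$ an infinite cardinal. Suppose that every outer base of $A$ has size at least $\kappa$, and that some family $\mc V$ of size less than $\cf\kappa$ is a local $\pi$-base at every point of $A$. Then $\Nt(X)>\kappa$.
\end{lemma}
\begin{proof}
In any base of $X$, the members that meet $A$ form an outer base of $A$, so there are at least $\kappa$ of them. Each includes a member of $\mc V$. Hence some member of $\mc V$ has at least $\kappa$ supersets in the base.
\end{proof}

In particular, taking $A=\{p\}$,
\begin{equation}\label{EQlower}
\pichi(p,X)<\theta=\cf\theta\leq\chi(p,X)\quad\Longrightarrow\quad\Nt(X)>\theta.
\end{equation}

\begin{theorem}\label{THMformula}
Let $X$ be a dyadic compactum or, more generally, an FN image. If $D(X)=\varnothing$, then $\Nt(X)=\om$. Otherwise, set
\begin{align*}
\mu&=\sup\{\chi(p,X):p\in D(X)\},\\
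\mu_0&=\sup\{\chi(p,X):p\in D(X)\text{ and }\pichi(p,X)<\cf\mu\},
\end{align*}
where $\sup\varnothing=0$. Then
\[
\Nt(X)=\begin{cases}\mu^+&\text{if }\mu_0=\mu,\\ \mu&\text{if }\mu_0<\mu.\end{cases}
\]
In the first case $\cf\mu>\om$, and in the second case $\mu$ is singular.
\end{theorem}
\begin{proof}
If $D(X)=\varnothing$, apply Theorem~\ref{THMrelative} with $\mc B=\varnothing$. Suppose that $D(X)\neq\varnothing$, so that $\mu$ is uncountable, and set $\theta=\cf\mu$.

For each $p\in D(X)$, the regular cardinals in the interval $(\pichi(p,X),\chi(p,X)]$ have supremum $\chi(p,X)$. Hence $\Nt(X)\geq\mu$ by \eqref{EQlower}. Since $D(X)\subseteq C_{\mu^+}$, Lemma~\ref{LEMsmall}(\ref{Iouter}) gives an outer base $\mc U$ of $D(X)$ of size at most $\mu$. Hence $\Nt(X)\leq\mu^+$ by Theorem~\ref{THMrelative}.

Suppose that $\mu_0=\mu$. The set $A=D(X)\cap P_\theta$ is then nonempty, so $\theta>\om$. Every outer base of $A$ has size at least $\mu_0=\mu$. By Lemma~\ref{LEMsmall}(\ref{Iclosed}), some family of size less than $\theta$ is a local $\pi$-base at all points of $A$. So $\Nt(X)>\mu$ by Lemma~\ref{LEMlower}.

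Suppose instead that $\mu_0<\mu$. Every point of $D(X)$ has $\pi$-character less than $\mu$, so $\theta\neq\mu$; that is, $\mu$ is singular. Let $N$ and $\la\mc W_i:i<\theta\ra$ be as in Lemma~\ref{LEMcovers}. If $\theta=\om$, then $D(X)\cap N$ is empty. If $\theta>\om$, then every point of $D(X)\cap N$ has character at most $\mu_0$. In both cases, Lemma~\ref{LEMsmall}(\ref{Iouter}) shows that $D(X)\cap N$ has an outer base $\mc B_0$ of size less than $\mu$. Write $\mc U=\bigcup_{i<\theta}\mc U_i$ with $\card{\mc U_i}<\mu$ for each $i$, and set
\[
\mc B_1=\{U\cap W:i<\theta,\ U\in\mc U_i,\text{ and }W\in\mc W_i\}.
\]
Each $\mc W_i$ covers $X\setminus N$, so $\mc B_1$ is an outer base of $D(X)\setminus N$. Given a nonempty open $V$, only finitely many pairs $\la i,W\ra$ satisfy $V\subseteq W\in\mc W_i$, and each such pair contributes fewer than $\mu$ members to $\mc B_1$. Thus $\mc B_0\cup\mc B_1$ is a $\mu$-thin outer base of $D(X)$. By Theorem~\ref{THMrelative}, $\Nt(X)\leq\mu$.
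\end{proof}

\begin{theorem}\label{THMspectrum}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item\label{Sdyadic} Some dyadic compactum has Noetherian type $\kappa$.
\item\label{Sfn} Some FN image has Noetherian type $\kappa$.
\item\label{Scard} $\kappa$ is neither weakly inaccessible nor the successor of a cardinal of cofinality $\om$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (\ref{Scard}) says that $\kappa$ is $\om$, or singular, or of the form $\mu^+$ with $\cf\mu>\om$. So (\ref{Sfn}) implies (\ref{Scard}) by Theorem~\ref{THMformula}, and (\ref{Sdyadic}) implies (\ref{Sfn}) trivially.

That (\ref{Scard}) implies (\ref{Sdyadic}) is due to Milovich~\cite{mdyad}, and his examples can be checked with the formula. First, $\Nt(2^\om)=\om$. For $\om\leq\lambda<\mu$, let $X$ be the dyadic compactum obtained from $2^\lambda\oplus2^\mu$ by identifying the two zero functions. The resulting point has $\pi$-character $\lambda$ and character $\mu$, and it is the only point of $D(X)$. If $\lambda=\om<\cf\mu$, then $\Nt(X)=\mu^+$. If $\mu$ is singular and $\lambda=\cf\mu$, then $\Nt(X)=\mu$.
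\end{proof}

For regular $\kappa$, the existence of a $\kappa$-thin base can be tested one point at a time.

\begin{corollary}\label{CORlocal}
Let $X$ be an FN image and $\kappa$ an infinite regular cardinal. Then $\Nt(X)\leq\kappa$ if and only if $\chi(p,X)<\kappa$ for all $p\in D(X)$. In particular, $X$ has an open-in-finite base if and only if $\pichi(p,X)=\chi(p,X)$ for all $p\in X$.
\end{corollary}
\begin{proof}
If $p\in D(X)$ and $\chi(p,X)\geq\kappa$, apply \eqref{EQlower} with $\theta=\max\{\kappa,\pichi(p,X)^+\}$ to get $\Nt(X)>\kappa$. Conversely, suppose $D(X)\subseteq C_\kappa$. Then $D(X)$ has an outer base of size less than $\kappa$: it is empty if $\kappa=\om$, and Lemma~\ref{LEMsmall}(\ref{Iouter}) applies otherwise. Now use Theorem~\ref{THMrelative}.
\end{proof}

The corollary fails for singular $\kappa$, because the suprema in Theorem~\ref{THMformula} need not be attained.

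\begin{example}
Set $Q=2^\om\times\prod_{\alpha<\om_1}(2^{\aleph_\alpha}\oplus\{*\})$. Let $e$ be the $\om_1$-sequence with constant value $*$, and let $e_\alpha$ be obtained from $e$ by changing its $\alpha$th term to the zero function. Choose distinct $t_\alpha\in2^\om$ for $\alpha<\om_1$. The set
\[
K=(2^\om\times\{e\})\cup\{\la t_\alpha,e_\alpha\ra:\alpha<\om_1\}
\]
is closed in $Q$. Let $Z$ be a metrizable compactum whose isolated points are dense and whose other points form a copy of $2^\om$. Obtain a dyadic compactum $X$ from $Z\oplus Q$ by identifying each $\la t,y\ra\in K$ with $t\in2^\om\subseteq Z$.

Character and $\pi$-character agree throughout each factor of $Q$, hence throughout $Q$, hence at all points of $X\setminus2^\om$. Each point of $2^\om$ has countable $\pi$-character in $X$, because it is a limit of isolated points of $Z$. The quotient map is closed and finite-to-one, so the character of a point of $X$ is the largest character in its fiber. Thus $\chi(t_\alpha,X)=\max\{\aleph_1,\aleph_\alpha\}$, and the other points of $2^\om$ have character $\aleph_1$. So $D(X)=2^\om$ and $\mu_0=\mu=\aleph_{\om_1}$. Therefore $\Nt(X)=\aleph_{\om_1+1}$, although every point of $D(X)$ has character less than $\aleph_{\om_1}$.
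\end{example}

\section{Products}\label{SECproducts}

\begin{corollary}\label{CORproduct}
If $X_0$ and $X_1$ are dyadic compacta, then
\[
\Nt(X_0\times X_1)\geq\min\{\Nt(X_0),\Nt(X_1)\}.
\]
\end{corollary}
\begin{proof}
By symmetry, we may assume that some $p\in X_0$ satisfies $\pichi(p,X_0)\leq\pichi(q,X_1)$ for all $q\in X_1$. We may also assume that $D(X_1)\neq\varnothing$, since otherwise $\Nt(X_1)=\om$. For each $q\in X_1$, the point $\la p,q\ra$ has the same $\pi$-character as $q$ and at least the same character. So the cardinal $\mu$ of Theorem~\ref{THMformula} is at least as large for $X_0\times X_1$ as for $X_1$. If the two values of $\mu$ are equal, then $\mu_0$ is also at least as large for $X_0\times X_1$ as for $X_1$. In either case, $\Nt(X_0\times X_1)\geq\Nt(X_1)$.
\end{proof}

For arbitrary compacta this fails. The noncompact counterexample in \cite{kms} is built from two directed sets of Todorcevic~\cite{todorcevic} whose product has larger cofinal type than either factor. We follow the same idea, but we need larger bounded sets. They come from Shelah's theorem on scales \cite[Chapter~II]{shelah}: for every singular cardinal $\nu$, there are an increasing sequence $\la\nu_j:j<\cf\nu\ra$ of regular cardinals with supremum $\nu$ and a sequence $\la g_\alpha:\alpha<\nu^+\ra$ that is increasing and cofinal in $\prod_j\nu_j$ under eventual domination.

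\begin{lemma}\label{LEMfans}
For every infinite cardinal $\tau$, there are a regular cardinal $\lambda>\tau$ and families $\mc E_0$ and $\mc E_1$ of nonempty subsets of $\lambda$, each subset of size at most $\tau$, with the following properties.
\begin{enumerate}
\item\label{Fsize} Each $\mc E_i$ has size $\lambda$, contains all singletons, and is closed under unions of pairs.
\item\label{Forth} If $E_0\in\mc E_0$ and $E_1\in\mc E_1$, then $E_0\cap E_1$ is finite.
\item\label{Fcal} If $i<2$ and $\xi\in F_\xi\in[\lambda]^{<\om}$ for all $\xi<\lambda$, then there is $\Xi\in[\lambda]^\tau$ such that $\bigcup_{\xi\in\Xi}F_\xi\in\mc E_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\nu=\beth_{\tau^+}$ and $\lambda=\nu^+$. Since $\nu$ is a strong limit of cofinality $\tau^+$, we have $\nu^\tau=\nu$ and hence $\lambda^\tau=\lambda$. Fix $\la\nu_j:j<\tau^+\ra$ and $\la g_\alpha:\alpha<\lambda\ra$ as in Shelah's theorem. After restricting to an unbounded set of coordinates, we may assume that $\tau<\nu_0$ and that $\card{\prod_{k<j}\nu_k}<\nu_j$ for all $j$. Partition $\tau^+$ into unbounded sets $J_0$ and $J_1$.

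Call $E\subseteq\lambda$ a \emph{$j$-fan} if the functions $g_\alpha$, for $\alpha\in E$, have the same restriction to $j$ and pairwise distinct values at $j$. Let $\mc E_i$ consist of the nonempty sets of size at most $\tau$ that are finite unions of sets each of which is a $j$-fan for some $j\in J_i$. Property (\ref{Fsize}) is clear. If $j\neq k$, then a $j$-fan and a $k$-fan have at most one common element, which gives (\ref{Forth}).

For (\ref{Fcal}), note that $\xi\mapsto F_\xi$ is finite-to-one. By the $\Delta$-system lemma, there are $\Lambda\in[\lambda]^\lambda$, a finite set $r$, and $n\geq1$ such that $F_\xi=r\cup G_\xi$ for all $\xi\in\Lambda$, where the $G_\xi$ are pairwise disjoint sets of size $n$. Set $h_\xi(j)=\min\{g_\alpha(j):\alpha\in G_\xi\}$.

We claim that $\{h_\xi(j):\xi\in\Lambda\}$ is unbounded in $\nu_j$ for some $j\in J_i$. If not, there is $\beta<\lambda$ such that, for all sufficiently large $j\in J_i$, we have $h_\xi(j)<g_\beta(j)$ for all $\xi\in\Lambda$. But some $G_\xi$ lies entirely above $\beta$, and then $h_\xi$ eventually dominates $g_\beta$. This contradiction proves the claim.

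Fix such a $j$. Since $\nu_j$ is regular, we can choose $\nu_j$ indices $\xi\in\Lambda$ for which the finite sets $\{g_\alpha(j):\alpha\in G_\xi\}$ are pairwise disjoint. Listing $G_\xi$ in increasing order, there are fewer than $\nu_j$ possibilities for the $n$-tuple $\la g_\alpha\rest j:\alpha\in G_\xi\ra$. So this tuple is constant on some set $\Xi$ of $\tau$ of the chosen indices. For each $m<n$, the $m$th elements of the sets $G_\xi$, for $\xi\in\Xi$, form a $j$-fan. As $r$ is finite, $\bigcup_{\xi\in\Xi}F_\xi\in\mc E_i$.
\end{proof}

\begin{theorem}\label{THMproduct}
For every infinite cardinal $\tau$, there are zero-dimensional compacta $X_0$ and $X_1$ such that $\Nt(X_0)=\Nt(X_1)=\tau^+$ and $\Nt(X_0\times X_1)=\om$.
\end{theorem}
\begin{proof}
Let $\lambda$, $\mc E_0$, and $\mc E_1$ be as in Lemma~\ref{LEMfans}. Topologize $\mc E_i\cup\{\varnothing\}$ as the one-point compactification of the discrete set $\mc E_i$, with $\varnothing$ as the point at infinity. Set
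\[
X_i=\{\la x,E\ra\in2^\lambda\times(\mc E_i\cup\{\varnothing\}):x(\alpha)=0\text{ for all }\alpha\in E\}.
\]
This is a closed subspace of the product, and its weight is at most $\lambda$. For $\alpha<\lambda$ and $k<2$, let $H^i_{\alpha,k}$ be the clopen set $\{\la x,E\ra\in X_i:x(\alpha)=k\}$.

For a finite partial function $s$ from $\lambda$ to $2$ and $E\in\mc E_i$, let $N_i(s,E)$ be the open set of points $\la x,E\ra\in X_i$ with $s\subseteq x$. Every nonempty open subset of $X_i$ includes a nonempty set of this form. This is clear if it contains a point with nonempty second coordinate. If it contains $\la x,\varnothing\ra$, take a suitable finite $s\subseteq x$ and let $E=\{\beta\}$ for any $\beta$ outside a suitable finite set. Moreover,
\begin{equation}\label{EQdecide}
\varnothing\neq N_i(s,E)\subseteq H^i_{\alpha,k}\quad\Longrightarrow\quad\alpha\in E\cup\dom s.
\end{equation}

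Let $\{W_\alpha:\alpha<\lambda\}$ be a base of $X_0\times X_1$. The sets
\[
W_\alpha\cap(H^0_{\alpha,k}\times H^1_{\alpha,l}),\qquad\alpha<\lambda,\quad k,l<2,
\]
also form a base. If one of them includes a nonempty set $N_0(s_0,E_0)\times N_1(s_1,E_1)$, then $\alpha\in(E_0\cup\dom s_0)\cap(E_1\cup\dom s_1)$ by \eqref{EQdecide}. This intersection is finite by Lemma~\ref{LEMfans}(\ref{Forth}). Hence $\Nt(X_0\times X_1)=\om$. In the same way, cutting the $\alpha$th member of a base of $X_i$ by $H^i_{\alpha,0}$ and $H^i_{\alpha,1}$ yields a $\tau^+$-thin base of $X_i$.

It remains to show that no base $\mc B$ of $X_i$ is $\tau$-thin. Let $p=\la\bar0,\varnothing\ra$, where $\bar0$ is the zero function. For each $\xi<\lambda$, choose $B_\xi\in\mc B$ with $p\in B_\xi\subseteq H^i_{\xi,0}$. Then choose finite sets $F_\xi\subseteq\lambda$ and $e_\xi\subseteq\mc E_i$ such that
\[
\{\la x,E\ra\in X_i:x\text{ vanishes on }F_\xi\text{ and }E\notin e_\xi\}\subseteq B_\xi.
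\]
If $\eta\notin F_\xi$ and $x$ is the characteristic function of $\{\eta\}$, then $\la x,\varnothing\ra\in B_\xi\setminus B_\eta$. Hence $\xi\in F_\xi$, and the map $\xi\mapsto B_\xi$ is finite-to-one. By Lemma~\ref{LEMfans}(\ref{Fcal}), there is $\Xi\in[\lambda]^\tau$ such that $E'=\bigcup_{\xi\in\Xi}F_\xi$ belongs to $\mc E_i$. Since $\lambda>\tau$, we can choose $\beta<\lambda$ such that the set $E=E'\cup\{\beta\}\in\mc E_i$ is not in $\bigcup_{\xi\in\Xi}e_\xi$. The nonempty open set $N_i(\varnothing,E)$ is then included in $B_\xi$ for every $\xi\in\Xi$, so it has at least $\tau$ supersets in $\mc B$.
\end{proof}

These spaces also show that Theorem~\ref{THMformula} does not extend to all compacta. By \eqref{EQdecide}, given fewer than $\lambda$ nonempty open subsets of $X_i$, there is an $\alpha$ such that neither $H^i_{\alpha,0}$ nor $H^i_{\alpha,1}$ includes any of them. Every point of $X_i$ therefore has $\pi$-character and character $\lambda$. So $D(X_i)$ is empty, yet $\Nt(X_i)=\tau^+$.

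\end{document}
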